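\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ES}{\mathbf S}
\newcommand{\Vd}{V_{\rm d}}
\newcommand{\Row}{\mathsf R}
\newcommand{\Col}{\mathsf C}
\newcommand{\Tot}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\DD}{\mathrm D}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\title{Stable decisions in multi-agent multi-option dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When identical agents stop being undecided about identical options, which pattern of disagreement do they settle on? Franci, Golubitsky, Stewart, Bizyaeva and Leonard classified the axial dissensus patterns of an influence network, found among them `exotic' patterns that symmetry does not predict, and left their stability open. We solve this stability problem. First, we factor the characteristic polynomial of every axial equilibrium of every admissible ODE into polynomials of degree at most five. The arrangement of the pattern enters only through its singular values. In large mean-field networks it follows that either no two-valued pattern of a given density is stable, or almost all of them are stable and exotic. Second, we give explicit stability conditions near the organizing center of the dissensus bifurcation. For one open set of coefficients the stable patterns of a given density are exactly the block designs. For another, and infinitely many network sizes, exotic states are stable while every state given by the Equivariant Branching Lemma is unstable. Third, we determine all stable equilibria of a sigmoidal influence network with strong inhibition. This yields open sets of admissible ODEs in which almost every trajectory converges to an exotic state.
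\end{abstract}

\section{Motivation}

A bacterial colony that differentiates and a robot team that shares out tasks both begin with no member preferring any option. Both end with different members committed to different options. Such transitions are modeled as bifurcations, for example in opinion dynamics \cite[Bizyaeva {\it et al.}]{BFL} and in speciation \cite[Stewart {\it et al.}]{SEC}. The analysis has two tasks. It must list the states that can appear, and it must say which are stable, because only those are observed.

For $m$ identical agents and $n$ identical options, the first task was addressed with equivariant methods in \cite[Franci {\it et al.}]{FGBL} and with network methods in \cite[Franci {\it et al.}]{FGSBL}. The latter paper proves that each `axial' pattern gives a branch of equilibria, and classifies these patterns for the dissensus bifurcation. Some are orbital, that is, explained by a subgroup of the symmetry group. Others are exotic, and exist because of the network architecture; see also \cite[Stewart]{S21}.

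The second task was left open in \cite[Sections 9.5 and 11.3]{FGSBL}. There, no exotic state could be proved stable near bifurcation, and an analytic determination of stability was considered out of reach. The evidence consisted of simulations, together with a construction that stabilizes any balanced pattern by decoupling the nodes. That construction stabilizes every rearrangement of the pattern as well, so it does not explain selection.

The available methods do not close this gap. Equivariant theory decomposes the Jacobian using the isotropy subgroup \cite[Golubitsky {\it et al.}]{GSS}, which for an exotic state may be trivial. Methods from cluster synchronization block-diagonalize the Jacobian algorithmically, one pattern at a time \cite[Pecora {\it et al.}]{P14}, \cite[Zhang and Motter]{ZM}, but here the number of patterns is exponential in $mn$. The known general theorems are negative: quadratic terms make branches unstable at bifurcation \cite[Ihrig and Golubitsky]{IG}, \cite[Chossat {\it et al.}]{CLM}, \cite[Arjevani and Field]{AF}.

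We therefore ask two questions. What decides the stability of a dissensus pattern? And can an analysis based on symmetry miss every outcome of the decision process? The answer to the first is the singular values of the pattern. The answer to the second is yes.

Section~\ref{S:setting} fixes terminology and summarizes the results. Section~\ref{S:lin} computes the spectrum of an arbitrary axial equilibrium. Section~\ref{S:large} compares orbital and exotic patterns and proves a zero-one law for large networks. Section~\ref{S:local} treats stability near bifurcation. Section~\ref{S:global} proves global convergence to exotic states.

\section{Decision making through influence networks}\label{S:setting}

\subsection{Terminology}

Throughout, $m,n\ge3$. A state is a real $m\times n$ array $z$, where $z_{ij}$ is the value that agent $i$ gives to option $j$. A smooth ODE $\dot z=G(z)$ is {\em admissible} if every $G_{ij}$ is the same function of $z_{ij}$ and three unordered lists: the other entries of row $i$, the other entries of column $j$, and all remaining entries. Admissible maps commute with $\Gamma=\ES_m\times\ES_n$. An equilibrium is {\em stable} if all its eigenvalues have negative real part, and {\em unstable} if some eigenvalue has positive real part.

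Let $\Row z$, $\Col z$, $\Tot z$ be the arrays obtained by replacing each entry by the mean of its row, its column, or the whole array. We identify constant arrays with numbers, and functions of $i$ or of $j$ with arrays. Products of arrays are entrywise unless a transpose appears. The map
\[
P=1-\Row-\Col+\Tot
\]
is the orthogonal projection onto the {\em dissensus subspace} $\Vd$ of arrays with zero row and column sums. We also regard nodes as edges of the complete bipartite graph on rows and columns. Placing $+1$ and $-1$ alternately along a cycle of this graph gives an element of $\Vd$.

A coloring $\bowtie$ of the nodes is {\em balanced} if nodes of equal color receive equally many inputs of each color in each of the three lists. The space $\Delta_{\bowtie}$ of arrays that are constant on colors is then invariant under every admissible map. A balanced coloring is {\em axial} if $\Delta_{\bowtie}\cap\Vd$ is a line. It is {\em orbital} if its colors are the orbits of a subgroup of $\Gamma$, and {\em exotic} otherwise. The Equivariant Branching Lemma produces the orbital axial branches.

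\subsection{Axial patterns and their singular values}

A {\em Latin rectangle of density} $\rho\in(0,1)$ is a rectangle colored $+$ and $-$ in which $+$ occupies a fraction $\rho$ of every row and of every column. By \cite[Section 9]{FGSBL}, the axial lines are represented, up to permutations, by the following patterns.
\begin{itemize}
\item[(a)] A Latin rectangle using all rows, beside a block of neutral columns of color $0$.
\item[(b)] A Latin rectangle using all columns, beside a block of neutral rows of color $0$.
\item[(c)] A $2\times2$ arrangement of one-color blocks. The line is spanned by an array $f_ig_j$, where $f$ and $g$ each take two values and have mean zero.
\end{itemize}
The neutral block may be empty. An equilibrium whose pattern is a full $m\times n$ Latin rectangle is a {\em Latin state}; its color $+$ marks the higher value, that is, the favored options. If both splits in (c) are equal, the line is that of a Latin rectangle, and we count it as such.

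For a Latin rectangle let $N$ be the matrix with entries $1-\rho$ on $+$ and $-\rho$ on $-$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $N/\|N\|_F$, where $\|\cdot\|_F$ is the Frobenius norm. We call them the {\em singular values of the pattern}. For a full rectangle with $m\le n$,
\begin{equation}\label{E:sum}
\sigma_1^2+\cdots+\sigma_{m-1}^2=1 .
\end{equation}
At one extreme, $\sigma_1=1$ and the agents form two opposed camps. At the other, all the numbers in \eqref{E:sum} are equal. This happens exactly when every two agents have the same number of favored options in common, that is, when the pattern is a {\em block design} (a $2$-design, with agents as points).

\subsection{Sample stability results}

All Latin rectangles of one size and density have the same quotient network. Their equilibria therefore appear together and have the same values. Only stability can tell them apart, and we prove the following.
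\begin{itemize}
\item Stability depends on the arrangement only through the singular values, by way of one explicit $4\times4$ matrix (Theorem~\ref{T:spec} and Corollary~\ref{C:test}).
\item In large networks, either no pattern of a given density is stable or almost all are stable and exotic (Theorem~\ref{T:01}).
\item Near bifurcation, the dynamics can select patterns by their smallest singular value, to the point that only block designs remain (Theorem~\ref{T:design}). It can also leave no orbital axial state stable (Corollary~\ref{C:noorb}).
\item With strong inhibition, the stable equilibria are exactly the Latin states of one density, and they attract almost everything (Theorem~\ref{T:global}). For infinitely many sizes they are all exotic (Corollary~\ref{C:only}).
\end{itemize}
Sections~\ref{S:lin}--\ref{S:local} classify axial states, and do not exclude further stable states that are not axial. Section~\ref{S:global} does exclude them, for the systems considered there.

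\section{The linearization at an axial state}\label{S:lin}

Let $z$ be an equilibrium with an axial pattern $\bowtie$, and let $J=\DD G(z)$. The rows fall into classes $I$ and the columns into classes $L$. Each block $I\times L$ has one color, except for at most one Latin block $I_*\times L_*$. For a color $\alpha$, let $\one_\alpha$ be its indicator, $|\alpha|$ its size, and $I(\alpha)\times L(\alpha)$ its block. Let $\pi_\alpha$ be the fraction of a row in $I(\alpha)$ that has color $\alpha$, and $\pi'_\alpha$ the corresponding fraction of a column in $L(\alpha)$.

By balance and admissibility, $\partial G_{ij}/\partial z_{kl}$ depends only on the colors of the two nodes and on whether $i=k$ and whether $j=l$. Inclusion--exclusion then gives numbers $h_\alpha,p_{\alpha\beta},q_{\alpha\beta},r_{\alpha\beta}$ such that, on the nodes of color $\alpha$,
\begin{equation}\label{E:J}
Jv=h_\alpha v+\sum_\beta(p_{\alpha\beta}\Row+q_{\alpha\beta}\Col+r_{\alpha\beta}\Tot)(\one_\beta v).
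\end{equation}
The same numbers serve when the Latin block is replaced by any other of the same size and density.

Let $J_{\bowtie}$ be the restriction of $J$ to $\Delta_{\bowtie}$. Define
\[
X_I=(h_\alpha\delta_{\alpha\beta}+p_{\alpha\beta}\pi_\beta)_{I(\alpha)=I(\beta)=I},\qquad
Y_L=(h_\alpha\delta_{\alpha\beta}+q_{\alpha\beta}\pi'_\beta)_{L(\alpha)=L(\beta)=L}.
\]
If there is a Latin block, put $\omega=\|N\|_F/\sqrt{mn}$, $\epsilon_\pm=\pm1$, $\epsilon_0=0$, and
\begin{equation}\label{E:M}
M(\sigma)=\begin{bmatrix}X_{I_*}&\sigma\omega\,(p_{\alpha\beta}\epsilon_\beta)\\ \sigma\omega\,(q_{\alpha\beta}\epsilon_\beta)&Y_{L_*}\end{bmatrix}.
\end{equation}
The first group of indices runs over the colors in the rows $I_*$, and the second over the colors in the columns $L_*$. Thus $M(\sigma)$ is $4\times4$, or $5\times5$ if there is a neutral block.

\begin{theorem}\label{T:spec}
For every admissible ODE and every equilibrium with an axial pattern,
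\begin{align*}
\det(x-J)={}&\det(x-J_{\bowtie})\prod_\alpha(x-h_\alpha)^{t_\alpha}\prod_I\det(x-X_I)^{|I|-1}\prod_L\det(x-Y_L)^{|L|-1}\\
&\times\prod_{\sigma_\ell\ne0}\frac{\det(x-M(\sigma_\ell))}{\det(x-M(0))},
\end{align*}
where $t_\alpha=|\alpha|-|I(\alpha)|-|L(\alpha)|+1$. The last product is empty in case {\rm(c)}. An exponent $t_\alpha$ may be negative, in which case the factor cancels against the others.
\end{theorem}

\begin{proof}
The proof has three parts.

1. Let $U_\alpha$ consist of triples $(\xi,f,g)$, where $\xi\in\R$ and $f,g$ are mean-zero functions on $I(\alpha)$ and $L(\alpha)$. Let $U=\bigoplus U_\alpha$, and let $\iota:U\to\R^{m\times n}$ send $(\xi,f,g)\in U_\alpha$ to $\one_\alpha(\xi+f+g)$. This map need not be injective. On color $\alpha$, the sum in \eqref{E:J} is a function of $i$, plus a function of $j$, plus a constant. Separating the two functions into their means and mean-zero parts defines a linear map $\Theta:\R^{m\times n}\to U$ with $J=D+\iota\Theta$. Here $D$ multiplies color $\alpha$ by $h_\alpha$.

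2. Let $\hat D$ multiply $U_\alpha$ by $h_\alpha$, so that $D\iota=\iota\hat D$. Put $\hat J=\hat D+\Theta\iota$. For $x$ different from all $h_\alpha$,
\[
\frac{\det(x-J)}{\det(x-D)}=\det\bigl(1-\iota(x-\hat D)^{-1}\Theta\bigr)=\det\bigl(1-(x-\hat D)^{-1}\Theta\iota\bigr)=\frac{\det(x-\hat J)}{\det(x-\hat D)}.
\]
Since $\dim U_\alpha=|I(\alpha)|+|L(\alpha)|-1$, we get $\det(x-J)=\det(x-\hat J)\prod(x-h_\alpha)^{t_\alpha}$.

3. By balance, the constants $\xi$ form an invariant subspace on which $\hat J$ acts as $J_{\bowtie}$. For $f$ and $g$ of mean zero on $I(\beta)$ and $L(\beta)$, extended by zero,
\[
\Row(\one_\beta f)=\pi_\beta f,\qquad \Col(\one_\beta g)=\pi'_\beta g,\qquad \Tot(\one_\beta f)=\Tot(\one_\beta g)=0 .
\]
The averages $\Col(\one_\beta f)$ and $\Row(\one_\beta g)$ vanish if the block of $\beta$ has one color. For $\beta=\pm$ they are the mean-zero functions $\pm N^{T}f/m$ and $\pm Ng/n$.

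Choose orthogonal bases of the mean-zero functions on each class, using singular vectors of $N$ on $I_*$ and $L_*$. Normalize them by $\sum f_i^2=m$ and $\sum g_j^2=n$. A pair with $\sigma_\ell\ne0$ satisfies $Ng/n=\omega\sigma_\ell f$ and $N^Tf/m=\omega\sigma_\ell g$. The copies of this pair in the spaces $U_\alpha$ span an invariant subspace on which $\hat J$ acts as $M(\sigma_\ell)$. The copies of any other basis function span an invariant subspace on which $\hat J$ acts as $X_I$ or $Y_L$. Finally, $\det(x-M(0))=\det(x-X_{I_*})\det(x-Y_{L_*})$, and the formula follows.
\end{proof}

For a Latin state there is one class of rows and one of columns, and we write $X,Y$ for the two $2\times2$ matrices.

\begin{corollary}\label{C:test}
Let $m\le n$, and suppose that each color of a Latin state occurs at least twice in every row and column. Its eigenvalues are $h_+$, $h_-$, those of $J_{\bowtie}$, those of $M(\sigma_1),\dots,M(\sigma_{m-1})$, and, if $n>m$, those of $Y$.
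\end{corollary}

\begin{proof}
Here $|\alpha|\ge2n$, so $t_\alpha\ge1$ and nothing cancels.
\end{proof}

\section{Orbital versus exotic states}\label{S:large}

\subsection{An obstruction to being orbital}

\begin{lemma}\label{L:orb}
The nonzero singular values of an orbital $m\times n$ Latin rectangle are all equal. If $m$ is prime and $k=\rho m$, the rectangle is a block design, and $m(m-1)$ divides $nk(k-1)$. If also $n=m$, its stabilizer is $2$-transitive on the rows.
\end{lemma}

\begin{proof}
The stabilizer $\Sigma$ has two orbits on the nodes, so the only elements of $\Vd$ that it fixes are the multiples of $N$. It fixes the matrix product $NN^TN\in\Vd$. Hence $NN^TN=\theta N$ with $\theta>0$, which is the first claim.

The group $\Sigma$ is transitive on the rows. If $m$ is prime, some element therefore acts on them as an $m$-cycle. The column space of $N$ is a rational subspace of the zero-sum vectors that is invariant under this cycle. The polynomial $1+x+\dots+x^{m-1}$ is irreducible over $\mathbb Q$, so $N$ has rank $m-1$, and the pattern is a design. Counting shows that two agents share $nk(k-1)/(m(m-1))$ favored options.

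If $n=m$, then $N$ is an isomorphism between the zero-sum parts of the permutation representations on columns and on rows. The two permutation characters thus agree. Their inner product is the number of orbits on nodes, which is $2$. This is $2$-transitivity.
\end{proof}

\subsection{A zero-one law for large networks}

Fix a rational density $\rho$. Consider a sequence of sizes $m\le n$ with $\rho m,\rho n$ integers, $m\to\infty$, and $\log n=o(m)$. For each size, fix an admissible ODE and a pair of values giving Latin states of density $\rho$. We call the sequence {\em mean-field} if the numbers in \eqref{E:J} converge. For example, they are constant if the pair of values is fixed and $G$ is a fixed function of $z_{ij}$ and of row, column and total means of fixed functions of the entries. The sequence is {\em nondegenerate} if, in the limit, $h_\pm$ and the eigenvalues of $J_{\bowtie}$, $X$ and $Y$ have nonzero real parts.

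\begin{theorem}\label{T:01}
For a nondegenerate mean-field sequence, one of the following holds for all large $m$.
\begin{itemize}
\item[\rm(a)] All these Latin states are unstable.
\item[\rm(b)] All but a fraction $e^{-\gamma mn}$ of them are both stable and exotic, where $\gamma>0$ is constant.
\end{itemize}
Case {\rm(b)} holds exactly when all the real parts in the nondegeneracy condition are negative.
\end{theorem}

\begin{proof}
By \eqref{E:sum}, $\sigma_{m-1}\to0$ uniformly over all patterns. If one of the real parts is positive, Corollary~\ref{C:test} therefore gives (a). Otherwise there is $\sigma_*>0$ such that, for large $m$, every pattern with $\sigma_1\le\sigma_*$ is stable. It remains to count.

Let $\chi$ be a random $0$--$1$ array with independent entries of mean $\rho$. Conditioned on being a Latin rectangle of density $\rho$, it is uniform. We claim that this event has probability at least
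\begin{equation}\label{E:prob}
(n+1)^{-m}(m+1)^{-n}=e^{-o(mn)}.
\end{equation}
Each row has sum $\rho n$ with probability at least $1/(n+1)$, since this is the most likely sum. Given these row sums, the constant vector is the most likely of the at most $(m+1)^n$ vectors of column sums. Indeed, a nonconstant vector has two entries that differ by at least $2$. Fix the other columns. The number of ways to fill these two is a binomial coefficient, which does not decrease when their sums move one step closer. This proves \eqref{E:prob}.

Take $1/4$-nets of the unit spheres of $\R^m$ and $\R^n$, of sizes at most $9^m$ and $9^n$. The operator norm of $\chi-\rho$ is at most twice the maximum of $f^T(\chi-\rho)g$ over the nets. By Hoeffding's inequality it exceeds $t$ with probability at most $9^{m+n}e^{-t^2/2}$. Put $t=\sigma_*\sqrt{\rho(1-\rho)mn}$ and divide by \eqref{E:prob}. This bounds the fraction of patterns with $\sigma_1>\sigma_*$ as required.

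A transitive group of degree at least $2$ contains an element without fixed points. An orbital pattern is therefore fixed by an element of $\Gamma$ that moves every row, and hence every node. A given such element fixes $\chi$ with probability at most $\max(\rho,1-\rho)^{mn/2}$. There are at most $m!\,n!=e^{o(mn)}$ of them. Divide by \eqref{E:prob} again.
\end{proof}

\begin{remark}
In such a group, stability of a single Latin state, for instance polarization into two camps, forces stability of almost every rearrangement of it. The orbital states are then an exponentially small minority of the stable Latin states.
\end{remark}

\section{Stability of dissensus bifurcation branches}\label{S:local}

Let $G(z,\lambda)$ be an admissible family with $G(0,\lambda)=0$. Suppose that $\DD G(0,\lambda)$ acts on $\Vd$ as multiplication by $\lambda$, and that the other eigenvalues of $J_0=\DD G(0,0)$ are negative. Write $G_2,G_3$ for the quadratic and cubic terms in $z$.

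Symmetric polynomials are polynomials in power sums. Hence $G_2$ and $G_3$ are polynomials in $z$ and in the arrays $\Row(z^k),\Col(z^k),\Tot(z^k)$. For $Z\in\Vd$, the array $G_2(Z)$ is thus a combination of $Z^2,\Row(Z^2),\Col(Z^2),\Tot(Z^2)$. In particular, at $\lambda=0$,
\[
PG_2(Z)=\nu P(Z^2)
\]
for a number $\nu$. The map $Z\mapsto P(Z^2)$ is nonzero on $\Vd$, as one sees from $Z=f_ig_j$ with $\sum f_i^3\ne0\ne\sum g_j^3$.

\subsection{Instability at a generic bifurcation}

The next statement is the analog of Ihrig's Theorem for influence networks. Its proof is the known trace argument for gradient quadratic terms \cite{CLM,AF}. We include it because admissible families need not be generic among equivariant ones.

\begin{proposition}\label{P:ihrig}
If $\nu\ne0$, every nonzero equilibrium with $(z,\lambda)$ close to $(0,0)$ is unstable.
\end{proposition}

\begin{proof}
Take a sequence of such equilibria tending to $(0,0)$, and put $t=|z|$. The equations give $(1-P)z=O(t^2)$ and $\lambda=O(t)$. Along a subsequence, $z/t\to Z\in\Vd$ and $\lambda/t\to\mu$, with $\mu Z+\nu P(Z^2)=0$. The small eigenvalues of the Jacobian, divided by $t$, tend to those of the symmetric operator $v\mapsto\mu v+2\nu P(Zv)$ on $\Vd$. This operator has trace $\mu\dim\Vd$, because $P$ has constant diagonal, and it has eigenvalue $-\mu$ on $Z$. If $\mu\ne0$, it therefore has a positive eigenvalue. The same holds if $\mu=0$, provided the operator is nonzero. But the set of $Z$ for which $P(Z\,\cdot)$ vanishes on $\Vd$ is a proper $\Gamma$-invariant subspace, and $\Vd$ is irreducible.
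\end{proof}

\subsection{The organizing center}

To see how branches acquire stability, we treat $\nu$ as a second parameter near $0$, as is done for $\ES_N$ in \cite{SEC}. The point $\lambda=\nu=0$ is the {\em organizing center}. If $G$ is odd then $\nu=0$ automatically, and what follows applies with $a=0$ to one-parameter families.

\begin{lemma}\label{L:nf}
Put $\lambda=\eps^2\mu$ and $\nu=\eps a$. There are numbers $b,c,d,e$, determined by the $3$-jet of $G$ at the organizing center, for which the field
\begin{equation}\label{E:nf}
F(Z)=P\bigl[\mu Z+aZ^2-bZ^3-Z\,(c\Row+d\Col+e\Tot)(Z^2)\bigr]
\end{equation}
on $\Vd$ has the following property. Let $Z_0$ be a simple zero of the restriction of $F$ to an axial line $\Delta_{\bowtie}\cap\Vd$. For small $\eps>0$, the ODE has an equilibrium $\eps Z_0+O(\eps^2)$ in $\Delta_{\bowtie}$. It is stable if $Z_0$ is stable for $F$, and unstable if $Z_0$ is unstable. All values of $b,c,d,e$ occur.
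\end{lemma}

\begin{proof}
Write $z=\eps Z+\eps^2w$ with $Z\in\Vd$ and $w\perp\Vd$. Taking $G_2,G_3$ at the organizing center,
\begin{align*}
\dot Z&=\eps^2\bigl(P[\mu Z+aZ^2+\DD G_2(Z)w+G_3(Z)]+O(\eps)\bigr),\\
\dot w&=J_0w+(1-P)G_2(Z)+O(\eps).
\end{align*}
At $\eps=0$ the second right-hand side has a unique zero $w(Z)$. It is a combination of $\Row(Z^2)$, $\Col(Z^2)$ and $\Tot(Z^2)$. Now $\Row Z=\Col Z=0$, and $P$ annihilates functions of $i$ alone or of $j$ alone. Substituting $w(Z)$ in the first equation therefore leaves only the terms in \eqref{E:nf}.

The projection $P$ is admissible, so both equations restrict to $\Delta_{\bowtie}$. The Implicit Function Theorem there gives the equilibrium. Its eigenvalues in the full space split into two groups. One tends to the negative eigenvalues of $J_0$. The other, divided by $\eps^2$, tends to the spectrum of the Schur complement of the $w$-block, which is $\DD F(Z_0)$.

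Finally, $G=\lambda z-(1-P)z+\nu z^2-bz^3-z(c\Row+d\Col+e\Tot)(z^2)$ is admissible and realizes any given coefficients.
\end{proof}

The field $F$ depends continuously on the jet. Open conditions on its coefficients therefore give open sets of admissible families, and describe equilibria arbitrarily close to the bifurcation point.

Use the inner product $\langle u,v\rangle=\Tot(uv)$. Differentiating \eqref{E:nf} gives the symmetric operator
\begin{equation}\label{E:hess}
\mathcal H v:=-\DD F(Z)v=P\bigl[\phi v+2Z\,(c\Row+d\Col+e\Tot)(Zv)\bigr],
\end{equation}
where $\phi=-\mu-2aZ+3bZ^2+(c\Row+d\Col+e\Tot)(Z^2)$. An equilibrium is stable exactly when $\mathcal H$ is positive definite.

\subsection{The spectrum of a Latin state}

For a full Latin rectangle put $E=N/\sqrt{\rho(1-\rho)}$. Its two values $E_\pm$ are the roots of
\[
E^2=1+\kappa E,\qquad \kappa=\frac{1-2\rho}{\sqrt{\rho(1-\rho)}}.
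\]
Put $\Omega=b(1+\kappa^2)+c+d+e$. For $s>0$, the array $sE$ is an equilibrium exactly when
\begin{equation}\label{E:branch}
\mu+a\kappa s-\Omega s^2=0 .
\end{equation}
Eliminating $\mu$ gives $\phi=\phi_0+\phi_1E$, where
\[
\phi_0=a\kappa s+b(2-\kappa^2)s^2,\qquad \phi_1=3b\kappa s^2-2as .
\]
In terms of the gap $\ell_0=s(E_+-E_-)$ between the two values of the state, the two values of $\phi$ are
\begin{equation}\label{E:phi}
\phi_+=\ell_0\bigl(b(2-3\rho)\ell_0-a\bigr),\qquad \phi_-=\ell_0\bigl(a-b(1-3\rho)\ell_0\bigr).
\end{equation}
Define
\[
\Lambda=\begin{bmatrix}\kappa&-\sigma\\-\sigma&\kappa\end{bmatrix},\qquad
Q=\begin{bmatrix}1-\sigma^2&\kappa\sigma\\ \kappa\sigma&1-\sigma^2\end{bmatrix},\qquad
H(\sigma)=\phi_0+\phi_1\Lambda+2s^2\diag(c,d)\,Q .
\]

\begin{proposition}\label{P:latin}
Let $m\le n$. Every eigenvalue of $\mathcal H$ at $sE$ is on the following list:
\[
2\Omega s^2-a\kappa s;\quad \phi_\pm;\quad\text{the eigenvalues of }H(\sigma_1),\dots,H(\sigma_{m-1});\quad H(0)_{22}\ \text{ if }n>m .
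\]
Every listed number other than $\phi_\pm$ occurs. The number $\phi_\pm$ occurs if the color $\pm$ contains a cycle.
\end{proposition}

\begin{proof}
The vector $E$ gives the first eigenvalue. Let $f,g$ be a singular pair of mean zero and mean square $1$, so that $\Row(Eg)=\sigma f$ and $\Col(Ef)=\sigma g$. Put
\[
u=P(Ef)=Ef-\sigma g,\qquad w=P(Eg)=Eg-\sigma f .
\]
Then $Eu=f+\kappa Ef-\sigma Eg$, and so
\[
P(Eu)=\kappa u-\sigma w,\qquad \Row(Eu)=(1-\sigma^2)f,\qquad\Col(Eu)=\kappa\sigma g,\qquad \Tot(Eu)=0 .
\]
The formulas for $w$ are obtained by exchanging rows and columns. By \eqref{E:hess}, the map $(\xi_1,\xi_2)\mapsto\xi_1u+\xi_2w$ intertwines $H(\sigma)$ with $\mathcal H$. The Gram matrix of $u,w$ is $Q=1+\kappa\Lambda-\Lambda^2$. On the kernel of the map, the eigenvalues of $\Lambda$ are therefore among $E_\pm$, and those of $H(\sigma)$ are among $\phi_\pm$. Each of the $n-m$ remaining basis functions $g$ has $\Row(Eg)=0$, and $Eg$ is an eigenvector with eigenvalue $H(0)_{22}$.

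The orthogonal complement in $\Vd$ of all these vectors is given by $\Row(Ev)=\Col(Ev)=0$. Equivalently, $\one_+v$ and $\one_-v$ both lie in $\Vd$. On this complement $\mathcal Hv=\phi v$. An alternating cycle of one color is a nonzero vector in it.
\end{proof}

\begin{corollary}\label{C:window}
Let $c,d,e\ge0$. Every Latin state of density $\rho$ is stable when
\begin{equation}\label{E:window}
b(1-3\rho)\ell_0<a<b(2-3\rho)\ell_0 .
\end{equation}
If both colors contain a cycle, this condition is also necessary.
\end{corollary}

\begin{proof}
Condition \eqref{E:window} says that $\phi_\pm>0$. The remaining terms of \eqref{E:hess} are positive semidefinite. Necessity is the last claim of Proposition~\ref{P:latin}.
\end{proof}

For $b>0$, any density is thus stabilized by a suitable $a$, and each density in $(1/3,2/3)$ is stable once the amplitude is large compared with $|a|/b$. In particular, exotic states can be stable arbitrarily close to bifurcation.

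\subsection{Selection of block designs}

When $c<0$, rectangles of equal density can behave differently.

\begin{theorem}\label{T:design}
Let $m\le n$, let $\rho m,\rho n$ be integers, and let $0<\tau<1$. There is a nonempty open set of coefficients $(\mu,a,b,c,d,e)$ with $\mu>0$ for which each Latin rectangle of density $\rho$ carries exactly one Latin state of $F$. This state is stable if $\sigma_{m-1}^2>\tau$, and unstable otherwise.

In particular, there is a nonempty open set for which the stable Latin states of density $\rho$ are exactly the block designs.
\end{theorem}

\begin{proof}
There are finitely many patterns. After increasing $\tau$ slightly, we may assume that no $\sigma_{m-1}^2$ equals $\tau$. Take $s=b=1$, $a=3\kappa/2$ and $d=0$. Then $\phi_1=0$ and $\phi_\pm=\phi_0=2+\kappa^2/2>0$. Take $c=-\phi_0/(2(1-\tau))$. Choose $e$ so large that $\Omega>0$ and $\mu:=\Omega-a\kappa>0$.

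Now $s=1$ is the only positive root of \eqref{E:branch}, and the first eigenvalue in Proposition~\ref{P:latin} is $\mu+\Omega>0$. Also $H(0)_{22}=\phi_0$. The matrix $H(\sigma)$ is triangular, with eigenvalues
\[
\phi_0\qquad\text{and}\qquad\phi_0\,\frac{\sigma^2-\tau}{1-\tau}.
\]
This gives the criterion. The inequalities are strict and finite in number, so they persist under perturbation of the coefficients. By \eqref{E:sum}, $\sigma_{m-1}^2\le1/(m-1)$, with equality exactly for designs. For the last claim take $\tau$ just below $1/(m-1)$.
\end{proof}

\begin{example}
For $m=4$ and $\rho=1/2$, the columns form three complementary pairs with multiplicities $\nu_1,\nu_2,\nu_3$ \cite[Section 9.6]{FGSBL}. The three sign vectors are orthogonal, so $\sigma_\ell^2=\nu_\ell/(\nu_1+\nu_2+\nu_3)$ up to order. Take $n=8$ and $\tau<1/4$. The patterns with multiplicities $(4,0,0)$, $(3,1,0)$ and $(2,2,0)$ are unstable. The only stable type of this density is $(2,1,1)$, and it is exotic by Lemma~\ref{L:orb}.
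\end{example}

\begin{remark}
Take $m=n=q^2+q+1$ and $\rho=(q+1)/m$. In the last open set of Theorem~\ref{T:design}, a stable Latin state of this density exists exactly when there is a projective plane of order $q$. For $m=n=4t-1$ and $\rho=(2t-1)/m$, one exists exactly when there is a Hadamard matrix of order $4t$. Any explicit list of the stable patterns would therefore contain a classification of these objects. This is why the answer takes the form of a spectral test.
\end{remark}

\subsection{Loss of all orbital states}

\begin{theorem}\label{T:list}
Let $m,n\ge4$, and fix $\mu,c,d,e>0$. Let $b>0$ be sufficiently small, and then $a>0$ sufficiently small. Among the nonzero axial equilibria of $F$, the Latin states with $1/3\le\rho<2/3$ are stable and all others are unstable. The conclusion persists for nearby coefficients.
\end{theorem}

\begin{proof}
For small $a$, \eqref{E:window} holds when $1/3\le\rho<2/3$. For $\rho<1/3$ we have $\phi_-<0$, and for $\rho\ge2/3$ we have $\phi_+<0$. In these two cases the color concerned occurs at least twice in every row and column, so it contains a cycle and the state is unstable.

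For the other patterns it suffices, by continuity, to take $a=b=0$. Each axial line then carries two simple nonzero equilibria $\pm Z$. They satisfy $\Tot(\phi Z^2)=0$, and
\begin{equation}\label{E:form}
\langle v,\mathcal Hv\rangle=\Tot(\phi v^2)+2c\|\Row(Zv)\|^2+2d\|\Col(Zv)\|^2+2e\,\Tot(Zv)^2 .
\end{equation}
We find $v\in\Vd$ that makes this negative.

In case (a), let $Z$ have mean square $s^2$ on the Latin block. The function $\phi$ is constant there, hence zero, and so $\phi=-ds^2$ on the neutral block. If there are at least two neutral columns, take an alternating cycle in the neutral block. If there is one, take $v=f_ig_j$. Here $f$ has mean zero and mean square $1$, while $g=n-1$ on the neutral column and $g=-1$ elsewhere. Then $\Row(Zv)=0$. By Cauchy--Schwarz, $|\Col(Zv)|\le s$ on the other columns. So \eqref{E:form} is at most
\[
-ds^2\frac{(n-1)^2}{n}+2ds^2\frac{n-1}{n}<0 .
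\]
Case (b) is the transpose.

In case (c), write $Z=sf_ig_j$ with $f,g$ of mean square $1$. Then
\[
\phi=s^2\bigl[c\bigl(f_i^2-\Tot(f^4)\bigr)+d\bigl(g_j^2-\Tot(g^4)\bigr)\bigr].
\]
On a largest block, $f_i^2\le1\le\Tot(f^4)$ and $g_j^2\le1\le\Tot(g^4)$. Since the pattern is not a Latin rectangle, one of the splits is unequal, and so $\phi<0$ on this block. An alternating cycle in it has $\Row(Zv)=\Col(Zv)=0$, and makes \eqref{E:form} negative.
\end{proof}

We use the following theorem of \cite[Kantor]{K85}. Consider a block design with $v$ points, $v$ blocks and block size $2\le k<v/2$, whose automorphism group is $2$-transitive on points. Then either it is the design of points and hyperplanes of a finite projective space, or $v$ is $11$, $176$, or a power of $4$.

\begin{corollary}\label{C:noorb}
Let $m=n\ge5$ be a prime other than $11$ and not of the form $2^t-1$. For the coefficients in Theorem~\ref{T:list}, every nonzero orbital axial equilibrium is unstable. Stable axial equilibria exist, and they are all exotic.
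\end{corollary}

\begin{proof}
Circulant patterns show that each density $k/m$ occurs. Suppose that one of the stable patterns is orbital. Exchanging colors if necessary, we have $m/3<k<m/2$, and by Lemma~\ref{L:orb} Kantor's theorem applies. A hyperplane over a field with $q$ elements contains less than a fraction $1/q$ of the points. Hence $q=2$ and $m=2^t-1$, a contradiction.
\end{proof}

\section{An admissible ODE whose attractors are Latin states}\label{S:global}

Let $\rho\in(0,1)$ with $\rho m$ and $\rho n$ integers. A {\em sigmoid} is a real-analytic bijection $S:\R\to(-\rho,1-\rho)$ with $S(0)=0$ and $S'>0$, such that $S'$ first increases strictly and then decreases strictly. Up to a constant factor, the shifted hyperbolic tangents used in \cite[Section 10]{FGSBL} are of this kind for suitable shifts. Apply $S$ entrywise, and consider
\begin{equation}\label{E:model}
\dot z=-z+\lambda\bigl(S(z)-K(\Row+\Col-\Tot)S(z)\bigr).
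\end{equation}
This ODE is admissible. Each value reinforces itself, and is inhibited with strength $K$ by its row and its column. For $K>1$, the undecided state $z=0$ loses stability in a dissensus bifurcation at $\lambda_c=1/S'(0)$.

Equation \eqref{E:model} is a network of the type introduced in \cite[Hopfield]{H84}. Row and column inhibition was used in \cite[Wolfe {\it et al.}]{W93} to obtain permutation matrices as the outcomes of a related network, and stable states of threshold-linear networks are analyzed in \cite[Hahnloser and Seung]{HS}. Step 3 below is a quantitative form of the cycle argument behind the Birkhoff--von Neumann theorem.

\subsection{Global convergence}

Fix $0<\eta<1$, and put
\[
K\ge16(m+n)^2(mn)^4,\qquad r=\frac1{2mn},\qquad\delta=\frac{\eta r}{2K},\qquad \mathcal I=[-\rho+\delta,\,1-\rho-\delta].
\]

\begin{theorem}\label{T:global}
Suppose that
\begin{equation}\label{E:gain}
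\lambda S'(x)\ge\frac1{1-\eta}\qquad\text{whenever }S(x)\in\mathcal I .
\end{equation}
\begin{itemize}
\item[\rm(a)] Equation \eqref{E:model} has exactly one stable Latin state for each Latin rectangle of density $\rho$. Every other equilibrium is unstable.
\item[\rm(b)] Almost every trajectory converges to one of these Latin states.
\item[\rm(c)] Let $\mathcal B$ be a sufficiently large closed ball about $0$. Every $C^1(\mathcal B)$-neighborhood of \eqref{E:model} contains a nonempty open set of admissible ODEs for which $\mathcal B$ is forward invariant and {\rm(a)} and {\rm(b)} hold in $\mathcal B$.
\end{itemize}
\end{theorem}

\begin{remark}
For any given sigmoid, \eqref{E:gain} holds for all large $\lambda$. It can also hold almost from the moment of bifurcation. Let $S'$ be the indicator of $[-\rho,1-\rho]$ convolved with a narrow Gaussian, translated so that $S(0)=0$. As the width tends to zero, $S'\to1$ uniformly on $S^{-1}(\mathcal I)$. For small width, \eqref{E:gain} therefore holds for all $\lambda\ge\lambda_c/(1-\eta)^2$, and $\eta$ is as small as we wish.
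\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:global}]
Put $y=S(z)$ and $\psi(y)=S^{-1}(y)/\lambda-y$. Then $\psi(0)=0$, and $\psi'\le-\eta$ on $\mathcal I$. By the shape of $S'$, the derivative $\psi'$ is positive, negative and positive on three consecutive intervals. Also $\psi$ tends to $-\infty$ and $+\infty$ at the left and right ends of its domain. With the Euclidean norm, \eqref{E:model} reads
\[
\dot z=-\lambda\nabla\Phi(y),\qquad \Phi(y)=\sum_{ij}\int_0^{y_{ij}}\psi+\frac K2|(1-P)y|^2 .
\]
Equilibria are the solutions of
\begin{equation}\label{E:eq}
\psi(y)+K(1-P)y=0 .
\end{equation}
At an equilibrium the Jacobian is $-\lambda W\diag S'(z)$, where $W=\diag\psi'(y)+K(1-P)$. Its eigenvalues are real and have the signs of those of $-W$. The proof now divides into seven parts.

1. {\em Construction of the Latin states.} Since $\rho$ and $1-\rho$ are at least $2r$, we have $\psi\le-\eta r$ on $[1-\rho-r,1-\rho-\delta]$ and $\psi\ge\eta r$ on $[-\rho+\delta,-\rho+r]$. Let $|\theta|\le K\delta=\eta r/2$. On $[1-\rho-r,1-\rho)$, the function $\psi-\theta$ then has a single zero $y_+(\theta)$. It lies within $\delta$ of $1-\rho$, it satisfies $\psi'(y_+)>0$, and $\psi(y)-\theta$ has the sign of $y-y_+$. In the same way there is a zero $y_-(\theta)$ in $(-\rho,-\rho+r]$, within $\delta$ of $-\rho$.

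The mean $\bar y=\rho y_++(1-\rho)y_-$ is continuous in $\theta$, and $|\bar y|<\delta$. By the Intermediate Value Theorem we can fix $\theta$ with $\theta+K\bar y=0$. For a Latin rectangle $\chi$ of density $\rho$, regarded as a $0$--$1$ array, let $y^\chi$ take the values $y_\pm$ on its two colors. Then $(1-P)y^\chi=\bar y$, so \eqref{E:eq} holds. Here $W$ is positive definite, so the equilibrium is stable.

2. {\em Row and column sums.} Let $y$ be any solution of \eqref{E:eq}. Pair that equation with $y$ and use $y_{ij}\psi(y_{ij})\ge-1$. This gives $|(1-P)y|^2\le mn/K$. Hence each row or column sum of $y$ has absolute value at most
\[
\zeta=\frac{mn}{\sqrt K}\le\frac r{2(m+n)}.
\]
The row and column sums of $x=y+\rho$ are thus within $\zeta$ of the integers $\rho n$ and $\rho m$.

3. {\em Integrality.} Suppose that this equilibrium is not unstable, so that $W$ is positive semidefinite. Call a node {\em soft} if $y_{ij}\in\mathcal I$. At every other node, $x_{ij}$ is within $\delta$ of $0$ or $1$. An alternating cycle $v$ of soft nodes would lie in $\Vd$ and satisfy $v^TWv<0$. The soft nodes therefore form a forest.

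Delete a soft edge $(i,j)$ from the forest, and consider the component containing row $i$. Add the sums of $x$ over the rows of this component, and subtract the sums over its columns. Entries with both ends in the component cancel. What remains is $x_{ij}$ plus a signed sum of entries that are not soft. So $x_{ij}$ is within $(m+n)\zeta+mn\delta\le r$ of an integer.

Thus every entry of $x$ is within $r$ of the corresponding entry of a $0$--$1$ array $\chi$. The row and column sums of $\chi$ differ from $\rho n$ and $\rho m$ by at most $\zeta+r\max(m,n)<1$. Hence $\chi$ is a Latin rectangle of density $\rho$.

4. {\em Uniqueness.} Subtract \eqref{E:eq} for $y^\chi$ from \eqref{E:eq} for $y$, and pair with $y-y^\chi$:
\[
\sum_{ij}\bigl(\psi(y_{ij})-\theta\bigr)\bigl(y_{ij}-y^\chi_{ij}\bigr)+K|(1-P)(y-y^\chi)|^2=0 .
\]
By steps 1 and 3, every term is nonnegative, and the first sum vanishes only if $y=y^\chi$. This proves (a).

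5. {\em Convergence.} Forward trajectories are bounded because $S$ is bounded. The ODE is the negative gradient flow of the analytic function $\Phi\circ S$ for the analytic metric $\diag S'(z)/\lambda$. Bounded trajectories of such flows converge to equilibria \cite[\L ojasiewicz]{L84}.

By the center-stable manifold theorem \cite[Shub]{Sh}, an unstable equilibrium has a neighborhood in which the points whose forward orbits never leave lie in a submanifold of positive codimension. Countably many such neighborhoods cover all unstable equilibria. A point that converges to one of these equilibria is carried into one of the submanifolds at some integer time. Such points form a null set, which proves (b).

6. {\em A hyperbolic perturbation.} Choose $\mathcal B$ to contain all equilibria in its interior, with the field pointing inward on its boundary. Property (a) is open among admissible maps in $C^1(\mathcal B)$. Indeed, each stable equilibrium continues uniquely, and the continuation stays in its synchrony subspace. The other equilibria form a compact set at each point of which some eigenvalue has positive real part, so nearby equilibria of nearby fields are unstable.

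Replace $\psi$ by $\psi+\varphi$, where $\varphi$ is a polynomial of degree less than $2mn$. The ODE is still admissible and gradient. We claim that for almost every $\varphi$ all its equilibria are hyperbolic.

Fix a partition of the nodes into $t$ classes, and consider arrays with distinct values $v_1,\dots,v_t$ on these classes. Summing the equilibrium equation over each class prescribes $\varphi(v_1),\dots,\varphi(v_t)$ as analytic functions of $v$. The pairs $(v,\varphi)$ satisfying these $t$ conditions form an analytic affine bundle over the space of $v$, of total dimension $2mn$. By Hermite interpolation, the numbers $\varphi'(v_1),\dots,\varphi'(v_t)$ are arbitrary on each fiber. So $\det(W+\diag\varphi'(y))$ does not vanish identically on any fiber, and its zero set is null in the bundle. The projection of this set to the $2mn$-dimensional space of polynomials is also null. There are finitely many partitions, so the claim follows.

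7. {\em Openness.} Fix a small $\varphi$ as in step 6. The resulting field has finitely many equilibria $z_k$, which are nondegenerate critical points of its potential $\Psi$. Let $G$ be an admissible field that is $C^1$-close to it, with corresponding equilibria $z_k'$. Choose a diffeomorphism $\beta$, close to the identity in $C^1$, that equals $z\mapsto z-z_k'+z_k$ on a fixed neighborhood of each $z_k$.

Near $z_k'$, the derivative of $\Psi\circ\beta$ along $G$ is a negative definite quadratic form in $z-z_k'$, up to a small multiple of $|z-z_k'|^2$. Elsewhere in $\mathcal B$ it is negative by continuity. So $\Psi\circ\beta$ is a strict Lyapunov function, and every trajectory in $\mathcal B$ converges to some $z_k'$. The stable manifolds of the unstable equilibria are null sets. This proves (c).
\end{proof}

\subsection{Networks in which every outcome is exotic}

\begin{corollary}\label{C:only}
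Let $m\ge5$ be prime, let $n$ be a multiple of $m$, and let $2\le k\le m-2$. Suppose that $m(m-1)$ does not divide $nk(k-1)$, as happens for $n=m$ and $k=2$. Then there are a ball $\mathcal B$ and a nonempty $C^1(\mathcal B)$-open set of admissible ODEs with the following properties.
\begin{itemize}
\item[\rm(a)] The ball is forward invariant, and contains an undecided equilibrium whose unstable eigenspace is $\Vd$.
\item[\rm(b)] Every stable equilibrium in $\mathcal B$ is an exotic Latin state.
\item[\rm(c)] Almost every trajectory in $\mathcal B$ converges to one of these states.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:global} with $\rho=k/m$. Condition \eqref{E:gain} gives $\lambda>\lambda_c$, so the origin is hyperbolic with unstable eigenspace $\Vd$. It continues within the line of constant arrays, and its unstable eigenspace remains $\Vd$ by equivariance. By Lemma~\ref{L:orb}, no Latin rectangle of density $\rho$ is orbital.
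\end{proof}

\begin{remark}
The smallest example has five agents and five options. From almost any initial valuations, the group reaches a state in which each agent favors two options and each option is favored by two agents. The favored nodes form either a $10$-cycle, or a $4$-cycle and a $6$-cycle. Both patterns are exotic. The equations have full $\ES_5\times\ES_5$ symmetry, yet the Equivariant Branching Lemma predicts none of their stable equilibria, while the Synchrony-Breaking Branching Lemma of \cite{FGSBL} predicts the patterns of all of them.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AF} Y.~Arjevani and M.~Field, Equivariant bifurcation, quadratic equivariants, and symmetry breaking for the standard representation of $S_n$, arXiv:2107.02422.
\bibitem{BFL} A.~Bizyaeva, A.~Franci and N.E.~Leonard, Nonlinear opinion dynamics with tunable sensitivity, {\em IEEE Trans. Automat. Control} 68 (2023), 1415--1430.
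\bibitem{CLM} P.~Chossat, R.~Lauterbach and I.~Melbourne, Steady-state bifurcation with $O(3)$-symmetry, {\em Arch. Rational Mech. Anal.} 113 (1990), 313--376.
\bibitem{FGBL} A.~Franci, M.~Golubitsky, A.~Bizyaeva and N.E.~Leonard, A model-independent theory of consensus and dissensus decision making, arXiv:1909.05765.
\bibitem{FGSBL} A.~Franci, M.~Golubitsky, I.~Stewart, A.~Bizyaeva and N.E.~Leonard, Breaking indecision in multi-agent, multi-option dynamics, arXiv:2206.14893.
\bibitem{GSS} M.~Golubitsky, I.~Stewart and D.G.~Schaeffer, {\em Singularities and Groups in Bifurcation Theory II}, Springer, 1988.
\bibitem{HS} R.H.R.~Hahnloser and H.S.~Seung, Permitted and forbidden sets in symmetric threshold-linear networks, {\em Advances in Neural Information Processing Systems} 13 (2000), 217--223.
\bibitem{H84} J.J.~Hopfield, Neurons with graded response have collective computational properties like those of two-state neurons, {\em Proc. Natl. Acad. Sci. USA} 81 (1984), 3088--3092.
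\bibitem{IG} E.~Ihrig and M.~Golubitsky, Pattern selection with $O(3)$ symmetry, {\em Physica D} 13 (1984), 1--33.
\bibitem{K85} W.M.~Kantor, Classification of $2$-transitive symmetric designs, {\em Graphs Combin.} 1 (1985), 165--166.
\bibitem{L84} S.~\L ojasiewicz, Sur les trajectoires du gradient d'une fonction analytique, {\em Seminari di Geometria 1982--1983}, Universit\`a di Bologna, 1984, 115--117.
\bibitem{P14} L.M.~Pecora, F.~Sorrentino, A.M.~Hagerstrom, T.E.~Murphy and R.~Roy, Cluster synchronization and isolated desynchronization in complex networks with symmetries, {\em Nature Commun.} 5 (2014), 4079.
\bibitem{Sh} M.~Shub, {\em Global Stability of Dynamical Systems}, Springer, 1987, Theorem III.7.
\bibitem{S21} I.~Stewart, Balanced colorings and bifurcations in rivalry and opinion networks, {\em Internat. J. Bifur. Chaos} 31 (2021), 2130019.
\bibitem{SEC} I.~Stewart, T.~Elmhirst and J.~Cohen, Symmetry-breaking as an origin of species, in {\em Bifurcation, Symmetry and Patterns}, Birkh\"auser, 2003, 3--54.
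\bibitem{W93} W.J.~Wolfe, J.M.~MacMillan, G.~Brady, R.~Mathews, J.A.~Rothman, D.~Mathis, M.D.~Orosz, C.~Anderson and G.~Alaghband, Inhibitory grids and the assignment problem, {\em IEEE Trans. Neural Networks} 4 (1993), 319--331.
\bibitem{ZM} Y.~Zhang and A.E.~Motter, Symmetry-independent stability analysis of synchronization patterns, {\em SIAM Rev.} 62 (2020), 817--836.
\end{thebibliography}

\end{document}
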